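\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Multizeta values with arbitrary signs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\kb}{\overline{k}}
\newcommand{\CC}{\mathbb{C}_{\infty}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
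\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\tp}{\tilde{\pi}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\begin{abstract}
Harada proved that the alternating multizeta values in positive characteristic generate a weight-graded algebra defined over $\Fq(\theta)$. We replace the periodic signs $\epsilon^{\deg a}$ by arbitrary sequences of signs, and more generally by arbitrary sequences of bounded height. We determine all linear and algebraic relations among the resulting values. Bounded height is the optimal growth condition.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
This paper concerns the following series, which we call {\it signed multizeta values} (SMZVs). For $\fs=(s_1,\ldots,s_r)\in\mathbb{N}^r$ and a tuple $\be=(\epsilon_1,\ldots,\epsilon_r)$ of bounded sequences $\epsilon_i:\mathbb{Z}_{\geq0}\to\kb$, put
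\[
\zeta_A(\fs;\be)=\sum_{\substack{a_1,\ldots,a_r\in A_+\\ \deg a_1>\cdots>\deg a_r\geq0}}\frac{\epsilon_1(\deg a_1)\cdots\epsilon_r(\deg a_r)}{a_1^{s_1}\cdots a_r^{s_r}}\in\CC .
\]
A sequence is {\it bounded} if its terms lie in one finite extension of $\Fb(\theta)$ and have bounded height; the notation is explained in \S\ref{No}. In particular every sequence of signs $\mathbb{Z}_{\geq0}\to\Fq^{\times}$ is allowed, and so is every sequence of roots of unity. The weight of the series is $s_1+\cdots+s_r$, and the weight of a monomial in SMZVs is the sum of the weights of its factors. We prove the following.
\begin{itemize}
\item[(A).] Separation of weights (Theorem \ref{shift}). In any $\kb$-linear relation among monomials of SMZVs, the part of highest weight vanishes once every $\epsilon_i(d)$ is replaced by $\epsilon_i(d+n)$, for all large $n$.
\item[(B).] Transcendence (Corollary \ref{trans}). If the sequences take values in $\Fb$ and are not eventually zero, then monomials of distinct weights are linearly independent over $\kb$, and each $\zeta_A(\fs;\be)$ is transcendental.
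\item[(C).] All linear and algebraic relations (Theorem \ref{struct}). The SMZVs span a polynomial algebra, for which we give a linear basis and free generators.
\item[(D).] Optimality (Appendix). Statement (A) is false if the heights are allowed to tend to infinity, however slowly.
\end{itemize}

For real multizeta values, the absence of linear relations between different weights is an open conjecture of Goncharov. The characteristic $p$ multizeta values (MZVs), which are the case $\epsilon_i=1$, were introduced by Thakur \cite{Th}. The closest earlier results are these.
\begin{itemize}
\item[(a).] Chang \cite{C} proved that the $\kb$-algebra of MZVs is graded by weight and defined over $k$.
\item[(b).] Harada \cite{H1} proved the same for the alternating values, where $\epsilon_i(d)=\xi_i^{\,d}$ with $\xi_i\in\Fq^\times$. In \cite{H2} he treated the colored values, where the $\xi_i$ are any roots of unity.
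\item[(c).] After work of Todd \cite{To} and Ngo Dac \cite{ND}, bases were found by Chang--Chen--Mishiba \cite{CCM} for MZVs, and by Im--Kim--Le--Ngo Dac--Pham \cite{I1,I2} for MZVs, alternating values and colored values.
\item[(d).] Lai \cite{La} proved that the MZVs generate a polynomial algebra.
\end{itemize}
In all these works the signs are periodic. This makes the values periods of $t$-motives, so that the Anderson--Brownawell--Papanikolas criterion \cite{ABP} applies. That route is closed to us, because there are uncountably many SMZVs and only countably many periods.

We use Mahler's method instead. Its use for Carlitz zeta values and logarithms goes back to Denis \cite{De}, and its use with a varying functional equation goes back to Loxton and van der Poorten \cite{LP}. Our auxiliary polynomial is adapted from the proof of Nishioka's theorem by Adamczewski and Faverjon \cite{AF}. We also note that transcendence criteria for single series with arbitrary coefficients go back to Wade \cite{Wa}.

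The difficulty is that Mahler's method only sees limits of shifts of the sequences $\epsilon_i$. These limits can be much more degenerate than the sequences themselves, as happens for the indicator function of the squares. We therefore apply the method along every ultrafilter. By compactness, a relation among values of depth at most $r$ then gives a relation among their partial sums at {\it every} large index. Its first difference has smaller depth, and on passing to the limit it gives a relation among values again. This allows an induction on the depth. The differencing step is a discrete form of the usual proof that iterated integrals are linearly independent.

Here is the precise form of (C). Let $k\subset K\subset\kb$ be a field. Let $\cC$ be any shift-stable $K$-algebra of bounded $K$-valued sequences, and let $\cZ(\cC)$ be the $K$-span of $1$ and the SMZVs with all $\epsilon_i\in\cC$. Then:
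\begin{itemize}
\item[(i)] $\cZ(\cC)$ is graded by weight if and only if $\cC$ contains no nonzero sequence of finite support;
\item[(ii)] $\kb\otimes_K\cZ(\cC)\to\CC$ is injective;
\item[(iii)] $\cZ(\cC)$ is a polynomial algebra over $K$, with a basis and generators that are written down from a basis of $\cC$.
\end{itemize}
The main theorem of \cite{H1} is (i) and (ii) for one algebra $\cC$ of dimension $q-1$. The dimension formulas in (c) and the polynomiality in (d) are also special cases. None of (a)--(d) is used in the proofs.

\section{Notations and Definitions}\label{No}
The following symbols are used throughout.
\begin{itemize}
\setlength{\leftskip}{1.0cm}
\item[$q$] \quad a power of a prime $p$.
\item[$A$, $k$] \quad $\Fq[\theta]$ and $\Fq(\theta)$.
\item[$A_+$, $A_{d+}$] \quad the monic elements of $A$, and those of degree $d$.
\item[$\CC$] \quad the completed algebraic closure of $\Fq((1/\theta))$, with $|\theta|=q$.
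\item[$\Fb$, $\kb$] \quad the algebraic closures of $\Fq$ and $k$ in $\CC$.
\item[$S_d(s)$] \quad the power sum $\sum_{a\in A_{d+}}a^{-s}$; also $S_{<d}(s):=\sum_{e<d}S_e(s)$.
\item[$x_d$] \quad $\theta^{q^{d+1}}$.
\item[$u_d$] \quad $\prod_{i=1}^d(\theta-\theta^{q^i})^{-1}$.
\item[$\rho_d$] \quad the $q^{d+1}$-th power of a fixed $(q-1)$st root of $-\theta$.
\item[$\omega(X)$] \quad $\prod_{i\geq0}(1-\theta X^{-q^i})\in A[[1/X]]$.
\item[$\tp$] \quad the Carlitz period $\rho_0/\omega(x_0)$.
\end{itemize}
The definitions, and induction on $d$ for the last formula, give
\begin{equation}\label{basic}
x_{d+1}=x_d^q,\qquad u_{d+1}=\frac{u_d}{\theta-x_d},\qquad \rho_d^{q-1}=-x_d,\qquad u_d\rho_d=\tp\,\omega(x_d).
\end{equation}

Let $L\subset\kb$ be a finite extension of $\Fb(\theta)$. The {\it height} $h(y)$ of $y\in L$ is the degree of its divisor of poles. For $y\neq0$ we have
\begin{equation}\label{liou}
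h(1/y)=h(y),\qquad q^{-h(y)}\leq|y|\leq q^{h(y)}.
\end{equation}
If $P\in L[Y_1,\ldots,Y_m]$ has coefficients $c_\nu$ and degree at most $N_i$ in $Y_i$, then
\begin{equation}\label{hpoly}
h(P(y_1,\ldots,y_m))\leq\sum_\nu h(c_\nu)+\sum_iN_ih(y_i).
\end{equation}
Enlarging $L$ multiplies all heights by a constant. Hence the bounded sequences form a $\kb$-algebra. It is stable under the shift $(T\epsilon)(d):=\epsilon(d+1)$. A sequence is {\it null} if it is eventually zero.

\begin{defn}
Let $k\subset K\subset\kb$ be a field. A {\it sign algebra} over $K$ is a $K$-algebra $\cC$ of bounded $K$-valued sequences with $1\in\cC$ and $T\cC\subset\cC$. We write $\cZ_w(\cC)$ for the $K$-span of the SMZVs of weight $w$ with all $\epsilon_i\in\cC$. We put $\cZ_0(\cC):=K$ and
\[
\cZ_{\leq w}(\cC):=\sum_{i\leq w}\cZ_i(\cC),\qquad \cZ(\cC):=\sum_{i\geq0}\cZ_i(\cC).
\]
\end{defn}

\begin{defn}
A {\it letter} of weight $s\in\mathbb{N}$ is a polynomial $\alpha=\sum_j\epsilon_jX^j\in\cC[X]$ of degree less than $s/(q-1)$. The weight is part of the data. We put
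\[
\alpha\at{d}:=\sum_j\epsilon_j(d)\,x_d^{\,j}\,u_d^s,
\]
and use the same notation for any element of $\cC[X]$ to which a weight has been assigned. A {\it word} is a tuple $\fa=(\alpha_1,\ldots,\alpha_r)$ of letters. Its depth is $\dep(\fa):=r$, and its weight $\wt(\fa)$ is the sum of the weights of its letters. Its {\it value} is
\[
Z(\fa):=\sum_{d_1>\cdots>d_r\geq0}\alpha_1\at{d_1}\cdots\alpha_r\at{d_r}.
\]
We write $Z_{<n}(\fa)$ and $Z_{\geq n}(\fa)$ for the subsums with $d_1<n$ and with $d_r\geq n$. All three equal $1$ for the empty word.
\end{defn}

The series converges, because \eqref{basic} and \eqref{liou} give
\begin{equation}\label{size}
|\alpha\at{d}|=O\bigl(|x_d|^{-1/(q-1)}\bigr).
\end{equation}
Splitting the range of summation gives
\begin{align}
Z(\fa)&=\sum_{\fa=(\fb,\fc)}Z_{\geq n}(\fb)Z_{<n}(\fc),\label{split}\\
Z_{<n+1}(\alpha,\fb)&=Z_{<n}(\alpha,\fb)+\alpha\at{n}Z_{<n}(\fb).\label{step}
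\end{align}
The shift $T$ acts on letters and words through their coefficients. We extend $T$ and $Z$ to formal $K$-linear combinations of words.

\begin{defn}
A {\it system} is a family $(\cB_s)_{s\in\mathbb{N}}$ of sets of bounded sequences such that each $\cB_s$ contains $1$ and is linearly independent over $\kb$ modulo null sequences. Its {\it reduced letters} of weight $s$ are
\[
\epsilon X^j\qquad(\epsilon\in\cB_s,\ 0\leq j<s/q),
\]
except that the letter $1\cdot X^0$ is omitted when $(q-1)\mid s$. A word is {\it reduced} if all its letters are. The system is {\it complete} for $\cC$ if each $\cB_s$ is a $K$-basis of $\cC$ modulo null sequences.
\end{defn}

For $K$-valued sequences, linear independence modulo null sequences is the same over $K$ and over $\kb$. So every sign algebra has a complete system.

\section{Fundamental properties}
Throughout this section $\cC$ is a sign algebra over $K$.

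\subsection{Non-vanishing property of SMZVs}
The argument of \cite{T} and \cite[\S2]{H1} carries over to arbitrary signs.

\begin{prop}\label{nonvan}
If $\epsilon_1,\ldots,\epsilon_r$ take values in $\Fb$ and none is null, then $\zeta_A(\fs;\be)\neq0$.
\end{prop}
\begin{proof}
Consider the tuples $d_1>\cdots>d_r\geq0$ with all $\epsilon_i(d_i)\neq0$. Choosing $d_r,d_{r-1},\ldots$ in turn as small as possible gives one that is least in every coordinate. Thakur \cite{T} proved that $|S_d(s)|>|S_{d+1}(s)|$ for all $d\geq0$ and $s\in\mathbb{N}$. So the term of this tuple in $\sum\prod_i\epsilon_i(d_i)S_{d_i}(s_i)$ has larger absolute value than every other term.
\end{proof}

\subsection{Sum-shuffle relations for SMZVs}
The product of letters of weights $s$ and $s'$ is a letter of weight $s+s'$. Multiplying out two series therefore gives
\begin{equation}\label{stuffle}
Z(\fa)Z(\fb)=Z(\fa*\fb).
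\end{equation}
Here the harmonic product $\fa*\fb$ is the sum of the shuffles of $\fa$ and $\fb$ and of words of smaller depth, all of weight $\wt(\fa)+\wt(\fb)$. It commutes with $T$.

\begin{prop}\label{words}
For each $s$ there is $Q_s\in k[X]$ of degree less than $s/(q-1)$ such that $S_d(s)=Q_s(x_d)u_d^s$ for all $d$. Thus
\begin{equation}\label{zetaword}
\zeta_A(\fs;\be)=Z(\epsilon_1Q_{s_1},\ldots,\epsilon_rQ_{s_r}).
\end{equation}
Moreover $\cZ_w(\cC)$ is the $K$-span of the values of all words of weight $w$. In particular $\cZ_w(\cC)\cZ_{w'}(\cC)\subset\cZ_{w+w'}(\cC)$.
\end{prop}
\begin{proof}
The first claim is a form of the Anderson--Thakur interpolation \cite{AT}. Put $D_i=\prod_{j<i}(\theta^{q^i}-\theta^{q^j})$. Carlitz's formula \cite[\S3.1]{Go} states that
\[
D_d^{-1}\prod_{a\in A_{d+}}(y-a)=\sum_{i=0}^dD_i^{-1}(u_{d-i}y)^{q^i}-1 .
\]
We have $(u_{d-i}/u_d)^{q^i}=G_i(x_d)$ with $G_i(X):=\prod_{j=0}^{i-1}(\theta^{q^i}-X^{q^j})$, and $G_i(x_d)=0$ for $i>d$. Logarithmic differentiation gives
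\[
\sum_{s\geq1}S_d(s)y^{s-1}=u_d\Bigl(1-\sum_{i\geq0}D_i^{-1}G_i(x_d)(u_dy)^{q^i}\Bigr)^{-1}.
\]
Since $\deg G_i<q^i/(q-1)$, this yields $Q_s$. It also shows that $Q_s=1$ for $s\leq q$.

It remains to express the value of a word by SMZVs. Define spaces of sequences as follows. Put $\cP_0=K$. For $w\geq1$, let $\cD_w$ be spanned by the sequences $\epsilon(d)S_d(s)P(d)$ with $\epsilon\in\cC$, $1\leq s\leq w$ and $P\in\cP_{w-s}$. Let $\cP_w$ consist of the sequences $\sum_{e<d}f(e)$ with $f\in\cD_w$. The limits of the elements of $\cP_w$ form $\cZ_w(\cC)$.

By Chen \cite{Ch}, there are $\Delta^j_{s,s'}\in\mathbb{F}_p$, independent of $d$, with
\[
S_d(s)S_d(s')=S_d(s+s')+\sum_{0<j<s+s'}\Delta^j_{s,s'}S_d(s+s'-j)S_{<d}(j).
\]
By induction on $w+w'$ we get
\[
\cD_w\cP_{w'}\subset\cD_{w+w'},\qquad\cD_w\cD_{w'}\subset\cD_{w+w'},\qquad\cP_w\cP_{w'}\subset\cP_{w+w'}.
\]
Indeed, the first two follow from Chen's formula and the third in smaller weight. The third then follows by taking first differences.

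By \eqref{basic}, the sequence $P(d)=(\theta^q-x_d)u_d^{q-1}$ satisfies $P(0)=0$ and $P(d+1)-P(d)=(\theta-\theta^q)S_d(q-1)$. So $P\in\cP_{q-1}$. If $\alpha$ is a letter of weight $s$, then $\alpha\at{d}$ is a sum of terms $\epsilon(d)S_d(1)^{s-(q-1)j}P(d)^j$ with $(q-1)j<s$, and hence lies in $\cD_s$. By \eqref{step}, the sequence $Z_{<d}(\fa)$ lies in $\cP_{\wt(\fa)}$ for every word $\fa$.
\end{proof}

The limit of $P(d)$ is $\tp^{q-1}$. This gives Carlitz's identity $\tp^{q-1}=(\theta-\theta^q)\zeta_A(q-1)$, so that $\tp^{q-1}\in\cZ_{q-1}(\cC)$.

\subsection{Telescoping relations}\label{tele}
The relations below play the role of the binary relations in \cite{To,ND}. Fix $s$ and put $m=s/(q-1)$. Let $\cF_s$ be the $K$-span of the polynomials
\[
\epsilon\,(\theta^q-X)^j\qquad(\epsilon\in\cC,\ s/q\leq j<m),
\]
together with $(\theta^q-X)^m$ if $m\in\mathbb{Z}$. We give its elements the weight $s$. For $f\in\cF_s$, let $c_f\in K$ be the coefficient of $(\theta^q-X)^m$ in $f$, with $c_f=0$ if $m\notin\mathbb{Z}$. Put
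\[
f^+:=\frac{(Tf)(X^q)}{(\theta-X)^s},\qquad \nabla f:=f-f^+ .
\]
Explicitly,
\begin{equation}\label{nabla}
\nabla\bigl(\epsilon\,(\theta^q-X)^j\bigr)=\epsilon\,(\theta^q-X)^j-(T\epsilon)(\theta-X)^{qj-s}.
\end{equation}
Here $qj-s<j$ for $j<m$, and $qm-s=m$. So $f$ and $f^+$ are polynomials of degree at most $m$, and $\nabla f$ is a letter of weight $s$.

By \eqref{basic} we have $f^+\at{d}=f\at{d+1}$, $f\at{0}=0$ and $\lim_d f\at{d}=c_f\tp^s$. Summing over the index attached to $\nabla f$, we obtain
\begin{equation}\label{parts}
\begin{aligned}
Z(\fa,\alpha,\nabla f,\beta,\fb)&=Z(\fa,\alpha,f^+\beta,\fb)-Z(\fa,\alpha f,\beta,\fb),\\
Z(\fa,\alpha,\nabla f)&=-Z(\fa,\alpha f),\\
Z(\nabla f,\beta,\fb)&=Z(f^+\beta,\fb)-c_f\tp^sZ(\beta,\fb),\\
Z(\nabla f)&=-c_f\tp^s .
\end{aligned}
\end{equation}
Note that $\alpha f$ and $f^+\beta$ are letters.

\begin{lem}\label{even}
If $(q-1)\mid s$, there is $g_s\in\cF_s\cap A[X]$ of degree $m$ such that $r_s:=\nabla g_s$ satisfies $\deg r_s<s/q$ and $r_s(0)\neq0$.
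\end{lem}
\begin{proof}
The polynomial $\nabla((\theta^q-X)^m)=(\theta^q-X)^m-(\theta-X)^m$ has degree less than $m$ and is divisible by $\theta-1$. For $\epsilon=1$ and $s/q\leq j<m$, the polynomial \eqref{nabla} has degree $j$ and leading coefficient $\pm1$. Subtracting multiples of these with coefficients in $(\theta-1)A$, we reach degree less than $s/q$. This defines $g_s$, and $g_s\equiv(1-X)^m$ modulo $\theta-1$. Hence $r_s(0)=g_s(0)(1-\theta^{-s})\neq0$.
\end{proof}

We put $r_s:=0$ if $(q-1)\nmid s$. A letter is {\it null} if its coefficients are null. A word is {\it null} if it contains a null letter. For a null word $\fa$ we have the following.
\begin{itemize}
\item[(N1)] $Z(T^n\fa)=0$ for all large $n$.
\item[(N2)] $Z(\fa)$ is a $K$-linear combination of the values of the proper prefixes of $\fa$.
\end{itemize}
The first is clear. For the second, invert the unitriangular relations \eqref{split} and use $Z_{\geq n}(\fa)=0$ for large $n$.

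\begin{prop}\label{reduce}
Fix a complete system for $\cC$. Let $\xi$ be a $K$-linear combination of words of weight $w$ and depth at most $r$. Then there are finitely many $c_\fa\in K$ such that
\[
Z(T^n\xi)=\sum_\fa c_\fa\,\tp^{\,w-\wt(\fa)}Z(T^n\fa)\qquad\text{for all }n\geq0,
\]
where each $\fa$ is reduced or null, $\dep(\fa)\leq r$, and $w-\wt(\fa)\in(q-1)\mathbb{Z}_{\geq0}$.
\end{prop}
\begin{proof}
By \eqref{nabla}, a letter of weight $s$ is congruent modulo $\nabla\cF_s$ to a letter of degree less than $s/q$. Expand the coefficients in $\cB_s$, and use Lemma \ref{even} to remove $1\cdot X^0$ when $(q-1)\mid s$. Thus every letter is the sum of a linear combination of reduced letters, a null letter and some $\nabla f$.

Now expand $\xi$ by multilinearity, apply \eqref{parts} to the words containing some $\nabla f$, and use induction on $r$. All these operations commute with $T$, and $c_{Tf}=c_f$. So the coefficients do not depend on $n$.
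\end{proof}

\section{Power series interpretation of SMZVs}\label{secseries}
This section provides our substitute for the period interpretation in \cite{H1}. We fix a finite extension $L\subset\kb$ of $\Fb(\theta)$, and consider only words whose coefficients are $L$-valued.

\subsection{Review of ultrapowers}
All ultrafilters are nonprincipal ultrafilters on $\mathbb{Z}_{\geq0}$. We use two standard facts.
\begin{itemize}
\item[(F1)] If a family of subsets of $\mathbb{Z}_{\geq0}$ has a member in every ultrafilter, then finitely many of its members cover all large integers. Otherwise their complements would all lie in one ultrafilter.
\item[(F2)] Linearly disjoint field extensions are free, that is, algebraically disjoint. Freeness is preserved by algebraic extensions of the fields involved. Free extensions of an algebraically closed field are linearly disjoint. See \cite[Chapter VIII, \S\S3--4]{Lang}.
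\end{itemize}

Let $\cU$ be an ultrafilter. The ultrapower ${}^*\CC$ consists of the sequences $(y_n)$ in $\CC$, where two are identified if they agree on a member of $\cU$. It is an algebraically closed field. Let $x$, $u$, $\rho$ be the classes of $(x_n)$, $(u_n)$, $(\rho_n)$. We need three subfields:
\begin{itemize}
\item[$F$:] the classes of bounded sequences in $L$;
\item[$H$:] the classes of sequences in $L$ with $h(y_n)=O(q^n)$;
\item[$E$:] the algebraic closure of $F(x)$ in ${}^*\CC$.
\end{itemize}
We have $F(x)\subset H$, $u\in H$ and $\rho\in E$. Put
\[
v(y):=-\lim_{\cU}\frac{\log|y_n|}{\log|x_n|}\in[-\infty,+\infty].
\]
Then $\{v>-\infty\}$ is a valuation ring with maximal ideal $\{v=+\infty\}$. The function $v$ induces a real valuation on its residue field, as in Robinson's construction of asymptotic numbers. Let $\KK$ be the completion of this residue field.

By \eqref{liou} the valuation ring contains $H$. Being integrally closed, it contains the algebraic extension $HE$ of $H$. So $HE$ {\it embeds in} $\KK$. Thus an identity between elements of $HE$ which holds in $\KK$ holds exactly on a member of $\cU$.

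The constants $\CC$ also embed in $\KK$. The valuation $v$ is trivial on $\CC$ and on $F$, and $v(x)=-1$. Hence $x$ is transcendental over $F$, and the closure of $F(x)$ in $\KK$ is $F((1/x))$.

\subsection{Tails of SMZVs as power series}
We write $Z_<(\fa)$ and $Z_\geq(\fa)$ for the classes of $(Z_{<n}(\fa))_n$ and $(Z_{\geq n}(\fa))_n$.

\begin{prop}\label{series}
For every word $\fa$ the following hold.
\begin{itemize}
\item[(i)] $Z_<(\fa)\in H$ and $v(Z_<(\fa)-Z(\fa))>0$.
\item[(ii)] In $\KK$ we have $Z_\geq(\fa)=u^{\wt(\fa)}f_\fa$ for some $f_\fa\in F((1/x))$.
\item[(iii)] In $\KK$ we have $\tp=u\rho/\omega(x)$. The series $\omega(x)\in F((1/x))$ is transcendental over $F(x)$.
\end{itemize}
\end{prop}
\begin{proof}
(i) The number $u_n^{-\wt(\fa)}Z_{<n}(\fa)$ is a polynomial over $\mathbb{F}_p$ in $\theta$ and in the $O(n)$ numbers $\epsilon(d)$, where $d<n$ and $\epsilon$ is a coefficient of a letter of $\fa$. Its degree is $O(q^n)$ in $\theta$ and at most $\dep(\fa)$ in each $\epsilon(d)$. So its height is $O(q^n)$ by \eqref{hpoly}. The inequality follows from \eqref{size}.

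(ii) Fix $N$, and keep only the terms of $Z_{\geq n}(\fa)$ with $d_1<n+N$. By \eqref{basic}, the class of this finite sum lies in $u^{\wt(\fa)}F(x)$. By \eqref{size}, the remainder has valuation at least $q^N/(q-1)$. Let $N\to\infty$.

(iii) Truncating the product in the same way shows that the class of $(\omega(x_n))$ is the series $\omega(x)$. So the formula follows from \eqref{basic}.

Suppose that $\omega(x)$ is algebraic over $F(x)$. Expanding an equation in a basis of $F$ over $L$, we get $\sum_ib_i(X)\omega(X)^i=0$ with $b_i\in L[X]$, and we may assume $b_0\neq0$. But $\omega$ converges for $|X|>1$ and vanishes at all the points $\theta^{1/q^i}$, $i\geq0$. So $b_0$ has infinitely many zeros, which is absurd.
\end{proof}

\section{Linear independence of monomials of SMZVs}
The notation of \S\ref{secseries} remains in force in the first two subsections.

\subsection{A disjointness criterion}
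The next statement takes the place of the criterion of \cite{ABP}. Its proof follows the construction in \cite{AF}, but no functional equation is involved.

\begin{thm}\label{crit}
The subfields $HE$ and $F((1/x))E$ of $\KK$ are linearly disjoint over $E$.
\end{thm}
\begin{proof}
Put $z=1/x$. By (F2), it suffices to show that elements $y_1,\ldots,y_l\in H$ which are algebraically independent over $F(z)$ remain so over $F((z))$. Multiplying by powers of $z$, we may assume $v(y_i)\geq0$.

Suppose that $G(y)=0$ for a nonzero $G\in F[[z]][Y_1,\ldots,Y_l]$, of degree at most $e$ in each $Y_i$. We may assume $z\nmid G$. Let $N$ be large and put $M=\lfloor N^2/(e+1)^l\rfloor$. We look for $P_0,\ldots,P_N\in F[z,Y_1,\ldots,Y_l]$, of degree at most $N$ in each variable and not all zero, such that
\[
\sum_{j=0}^NP_jG^j\equiv0\pmod{z^M}.
\]
This is a linear system over $F$ with $(N+1)^{l+2}$ unknowns and at most $M((e+1)N+1)^l\leq N^2(N+1)^l$ equations. So it has a nonzero solution.

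Let $j_0$ be the least index with $P_{j_0}\neq0$. Since $z$ is a prime element not dividing $G$, we may divide the congruence by $G^{j_0}$. Substituting $Y=y$ then gives
\[
v(P_{j_0}(z,y))\geq M.
\]
On the other hand, $P_{j_0}(z,y)$ is a nonzero element of $H$. By \eqref{hpoly} it is represented by a sequence of height at most $C_N+CNq^n$, where $C$ does not depend on $N$ or $n$, and $C_N$ does not depend on $n$. So $v(P_{j_0}(z,y))\leq CN$ by \eqref{liou}. For large $N$ this is less than $M$, a contradiction.
\end{proof}

\subsection{Tame sequences}
A sequence of polynomials over $L$ is {\it bounded} if the degrees and the heights of the coefficients are bounded. If $(R_n)$ is a bounded sequence in $L[X]$, then for large $n$
\begin{equation}\label{nozero}
R_n(x_n)=0\ \Longrightarrow\ R_n=0,
\end{equation}
because the leading term of $R_n(x_n)$ dominates, by \eqref{liou}.

\begin{defn}
A sequence $g$ in $\CC$ is {\it tame} if there is a bounded sequence of nonzero $P_n\in L[X,Y]$ with $P_n(x_n,g(n))=0$ for all large $n$.
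\end{defn}

The class of $g$ lies in $E$ exactly when such equations hold on some member of $\cU$. So every element of $E$ is the class of a tame sequence, which we may take to be zero outside that member. By (F1), a sequence is tame if and only if its class lies in $E$ for every $\cU$. Hence the tame sequences form a ring. This ring contains the bounded sequences in $L$, in particular all indicator functions, as well as $(x_n)$ and $((\theta-x_n)^{-1})$. It is stable under $T$ because $x_{n+1}=x_n^q$.

The first lemma passes from partial sums to values.

\begin{lem}\label{zero}
Let $I$ be a finite set of pairs $(\fa,i)$, with $\fa$ a word and $i\in\mathbb{Z}$, such that the numbers $\tp^iZ(\fa)$ are linearly independent over $\kb$. Suppose that tame sequences $g_{\fa,i}$ satisfy
\[
\sum_{(\fa,i)\in I}g_{\fa,i}(n)\,u_n^i\,Z_{<n}(\fa)=0
\]
for all large $n$. Then every $g_{\fa,i}$ is null.
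\end{lem}
\begin{proof}
If not, choose $\cU$ so that some $g_{\fa,i}$ has a nonzero class. Write the relation in $\KK$ as
\[
\sum (g_{\fa,i}\rho^{-i})\,(\tp\,\omega(x))^iZ_<(\fa)=0.
\]
Divide it by a coefficient $g_{\fa,i}\rho^{-i}\in E$ of least valuation, and pass to the residue field of $\KK$. The residue field of $E$ is algebraic over $F$, and $\omega(x)$ has residue $1$. By Proposition \ref{series} (i) we get a nontrivial linear relation among the $\tp^iZ(\fa)$ with coefficients algebraic over $F$. By (F2) this is a contradiction, provided that $F$ and $\CC$ are linearly disjoint over $L$ in the residue field of $\KK$.

To prove this, let $\eta_1,\ldots,\eta_l\in\CC$ be linearly independent over $L$. We must bound $|\sum c_j\eta_j|$ away from zero, for nonzero $(c_j)\in L^l$ with all $h(c_j)\leq B$. Let $\infty$ be the place of $L$ defined by $|\cdot|$, and let $N$ be $lB$ plus the genus of $L$. Let $V\subset L$ be the space of functions whose poles are bounded by $N\infty$. By the Riemann--Roch theorem there is a nonzero $b\in V$ with all $bc_j\in V$.

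The space $\sum_jV\eta_j$ has finite dimension over $\Fb$. Nonzero elements with distinct absolute values are linearly independent over $\Fb$, so $|\cdot|$ takes only finitely many values on this space. It contains $b\sum c_j\eta_j\neq0$, and $|b|\leq q^N$. The bound follows.
\end{proof}

The second lemma shows that tame sequences give no telescoping beyond that of \S\ref{tele}.

\begin{lem}\label{cob}
Let $s\in\mathbb{N}$, and let $(a_n)$ be a bounded sequence in $L[X]$ with $\deg a_n<s/q$. Suppose that a tame sequence $g$ satisfies
\[
g(n)-\frac{g(n+1)}{(\theta-x_n)^s}=a_n(x_n)
\]
for all large $n$. Then there is $c\in\kb$ such that $a_n=c\,r_s$ for all large $n$.
\end{lem}
\begin{proof}
Throughout, $n$ is large.

{\it Step 1: an equation between algebraic functions.}
Let $P_n$ be as in the definition of tameness. By Gauss's lemma, the projective height of polynomials over $L$ is additive, and it is nonnegative. So we may replace $P_n$ by an irreducible factor having one coefficient equal to $1$, and the sequence stays bounded. The degree $e_n$ of $P_n$ in $Y$ is positive by \eqref{nozero}. Put
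\[
P_n'(X,Y):=P_{n+1}\bigl(X^q,(\theta-X)^s(Y-a_n(X))\bigr).
\]
Both $P_n$ and $P_n'$ vanish at $(x_n,g(n))$. Their resultants with respect to $Y$ form a bounded sequence, so they are zero by \eqref{nozero}. Hence $P_n$ divides $P_n'$ in $L(X)[Y]$, and $e_n\leq e_{n+1}$. Since the $e_n$ are bounded, they are eventually equal to some $e$. From then on $P_n$ and $P_n'$ have the same roots.

Let $\Gamma_n$ be the set of roots of $P_n$ in an algebraic closure of $\kb(X)$. Let $\tau$ be an automorphism of this closure which fixes $\kb$ and sends $X$ to $X^q$. We have shown that
\[
\tau(\Gamma_{n+1})=(\theta-X)^s(\Gamma_n-a_n).
\]

{\it Step 2: there is only one root.}
Extend the Gauss norm $\|\cdot\|$ of $\kb(X)$ to the algebraic closure, and let $\delta_n$ be the diameter of $\Gamma_n$. All extensions are conjugate, so $\delta_n$ does not depend on the extension. Since $\|\tau(\cdot)\|$ is another extension and $\|\theta-X\|=q$, we get $\delta_{n+1}=q^s\delta_n$.

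By \eqref{liou}, the nonzero coefficients of the $P_n$ have absolute values bounded above and below. So the $\delta_n$ are bounded, and therefore zero. Thus $P_n$ has a single root $\gamma_n$. It follows that $e$ is a power of $p$ and $\gamma_n\in\kb(X^{1/e})$. For some $n_0$ we now have
\begin{equation}\label{gam}
\gamma_{n+1}(X^q)=(\theta-X)^s\bigl(\gamma_n(X)-a_n(X)\bigr)\qquad(n\geq n_0).
\end{equation}

{\it Step 3: poles and degrees.}
Regard $\gamma_n$ as a rational function of $X^{1/e}$. If $\gamma_{n+1}$ has a finite pole of order $o$, then by \eqref{gam} $\gamma_n$ has a finite pole of order at least $qo$. So a finite pole of $\gamma_n$ gives a pole of $\gamma_{n_0}$ of order at least $q^{n-n_0}$. Hence $\gamma_n\in\kb[X^{1/e}]$ for large $n$.

Now \eqref{gam} shows that, for large $n$, either $\gamma_n=0$ or $\deg\gamma_n\geq s/q>\deg a_n$. In the second case $\gamma_{n+1}\neq0$ and
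\[
\deg\gamma_{n+1}-m=(\deg\gamma_n-m)/q,\qquad m=s/(q-1).
\]
All the degrees lie in $\frac1e\mathbb{Z}$. So there are two possibilities: $\gamma_n=0$ for all large $n$, or $\deg\gamma_n=m$ for all large $n$.

In the first case $a_n=0$. In the second case $(q-1)\mid s$, so $(-1)^s=1$ in $\Fq$, and by \eqref{gam} the leading coefficient of $\gamma_n$ does not depend on $n$. Choose $c\in\kb$ with $\deg(\gamma_n-cg_s)<m$. The polynomials $\gamma_n-cg_s$ satisfy \eqref{gam} with $a_n-cr_s$ in place of $a_n$. The same two possibilities apply to them, and the second is excluded. Hence $a_n=cr_s$.
\end{proof}

\subsection{Linear independence}

\begin{thm}\label{indep}
For any system, the numbers $\tp^iZ(\fa)$, where $i\in\mathbb{Z}$ and $\fa$ is a reduced word, are linearly independent over $\kb$.
\end{thm}
\begin{proof}
Suppose that there is a nontrivial relation
\[
\sum_{\fa,i}c_{\fa,i}\,\tp^iZ(\fa)=0,\qquad c_{\fa,i}\in\kb .
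\]
Choose it so that the largest depth $r$ which occurs is as small as possible. After multiplying by a power of $\tp$, we may assume that $c_{\fa,0}\neq0$ for some $\fa$ of depth $r$. Let $L$ contain the $c_{\fa,i}$ and the values of the finitely many sequences that occur.

Let $\cU$ be any ultrafilter. By \eqref{split} and Proposition \ref{series}, we have in $\KK$
\[
\sum_{\fb,\fc,i}\Bigl(c_{(\fb,\fc),i}\,u^{i+\wt(\fb)}Z_<(\fc)\Bigr)\cdot\Bigl(\rho^i\omega(x)^{-i}f_\fb\Bigr)=0 .
\]
The first factors lie in $H$ and the second in $F((1/x))E$. Since $\omega(x)$ is transcendental over $E$, there is an $E$-linear map $\lambda:F((1/x))E\to E$ with $\lambda(1)=1$ and $\lambda(\omega(x)^i)=0$ for $i\neq0$. By Theorem \ref{crit}, the relation remains true when $\lambda$ is applied to the second factors. Since $f_\emptyset=1$, the result is
\[
\sum_{\fa}c_{\fa,0}Z_<(\fa)+\sum_{\fb\neq\emptyset,\,\fc,\,i}c_{(\fb,\fc),i}\,\lambda_{\fb,i}\,u^{i+\wt(\fb)}Z_<(\fc)=0,\qquad\lambda_{\fb,i}\in E.
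\]
This is an identity in $HE$. So it holds exactly on a member of $\cU$, with tame sequences in place of the $\lambda_{\fb,i}$.

We now let $\cU$ vary. By (F1), finitely many of the sets so obtained cover all large integers. Make them disjoint, and patch the tame sequences together by means of their indicator functions. We obtain finitely many tame sequences $g_{\fa,i}$ such that
\begin{equation}\label{alln}
\sum_{\dep(\fa)=r}c_{\fa,0}Z_{<n}(\fa)+\sum_{\dep(\fa)<r}\ \sum_ig_{\fa,i}(n)\,u_n^i\,Z_{<n}(\fa)=0
\end{equation}
for {\it all} large $n$. If $r=0$, this says that $c_{\emptyset,0}=0$, a contradiction.

Let $r\geq1$. Subtract \eqref{alln} at $n$ from \eqref{alln} at $n+1$, and use \eqref{basic} and \eqref{step}. The terms of depth $r$ cancel. What remains is a relation with tame coefficients among the $u_n^iZ_{<n}(\fb)$, where $\fb$ is reduced of depth less than $r$. By the minimality of $r$ and Lemma \ref{zero}, all its coefficients are null.

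For $\dep(\fb)=r-1$ and $s\geq1$, the coefficient of $u_n^sZ_{<n}(\fb)$ is
\[
a_n(x_n)+\frac{g_{\fb,s}(n+1)}{(\theta-x_n)^s}-g_{\fb,s}(n),\qquad\text{where}\quad a_n(X):=\sum_{\alpha=\epsilon X^j}c_{(\alpha,\fb),0}\,\epsilon(n)X^j .
\]
The last sum is over the reduced letters of weight $s$. By Lemma \ref{cob}, $a_n=cr_s$ for all large $n$.

If $(q-1)\mid s$, then $a_n(0)=cr_s(0)$ is a linear combination of the sequences in $\cB_s\setminus\{1\}$. Since $r_s(0)\neq0$, the independence of $\cB_s$ forces $c=0$. So in all cases $a_n=0$ for large $n$. The independence of $\cB_s$ now gives $c_{(\alpha,\fb),0}=0$ for all $\alpha$ and $\fb$. This contradicts our normalization.
\end{proof}

Let $\mathcal{M}$ be a formal $\kb$-linear combination of monomials of SMZVs. We write $\mathcal{M}^{[n]}$ for its value after every sequence $\epsilon$ in it has been replaced by $T^n\epsilon$. The number $1$ counts as the monomial of weight $0$.

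\begin{thm}\label{shift}
Suppose that all monomials in $\mathcal{M}$ have weight $w\geq1$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal{M}^{[0]}$ is a $\kb$-linear combination of monomials of SMZVs of weight less than $w$.
\item[(ii)] $\mathcal{M}^{[n]}=0$ for all large $n$.
\item[(iii)] $\mathcal{M}^{[n]}=0$ for infinitely many $n$.
\end{itemize}
\end{thm}
\begin{proof}
First let $\cC$ be any sign algebra, with a complete system. The numbers
\begin{equation}\label{basis}
\tp^{(q-1)i}Z(\fa)\qquad(i\geq0,\ \fa\text{ reduced},\ (q-1)i+\wt(\fa)\leq w)
\end{equation}
lie in $\cZ_{\leq w}(\cC)$ by Proposition \ref{words}. They span it by Proposition \ref{reduce}, (N2) and induction on the depth. By Theorem \ref{indep} they form a basis.

Now let $\cC$ be the $\kb$-algebra of all bounded sequences. By \eqref{stuffle} and \eqref{zetaword}, there is a combination $\xi$ of words of weight $w$ with $\mathcal{M}^{[n]}=Z(T^n\xi)$ for all $n$. Apply Proposition \ref{reduce} to $\xi$. By (N2), the null words contribute to $\mathcal{M}^{[0]}$ an element of $\cZ_{\leq w-1}(\cC)$. So (i) holds if and only if $c_\fa=0$ for every reduced $\fa$. By (N1), for large $n$ we have
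\[
\mathcal{M}^{[n]}=\sum_{\fa\text{ reduced}}c_\fa\,\tp^{\,w-\wt(\fa)}Z(T^n\fa).
\]
The family $(T^n\cB_s)_s$ is again a system. By Theorem \ref{indep}, this sum vanishes if and only if all these $c_\fa$ vanish.
\end{proof}

\begin{cor}\label{trans}
Let $M_1,\ldots,M_l$ be monomials of SMZVs of distinct positive weights. Suppose that all their sequences take values in $\Fb$ and that none is null. Then $1,M_1,\ldots,M_l$ are linearly independent over $\kb$. In particular, $\zeta_A(\fs;\be)$ is transcendental over $k$ for all sequences $\epsilon_i:\mathbb{Z}_{\geq0}\to\Fb^{\times}$.
\end{cor}
\begin{proof}
Let $M_j$ be the monomial of highest weight in a nontrivial relation. Theorem \ref{shift} gives $M_j^{[n]}=0$ for large $n$. This contradicts Proposition \ref{nonvan}.
\end{proof}

\subsection{The algebra of SMZVs}
Let $\cC$ be a sign algebra over $K$. Taking $p$-th powers preserves linear independence over $\kb$ modulo null sequences. So we can choose a complete system such that $\epsilon^p\in\cB_{ps}$ for all $\epsilon\in\cB_s$. Then $\alpha\mapsto\alpha^p$ is an injective map from the set of reduced letters to itself. We write $\fa^{[p]}$ for the word obtained by applying it to each letter of $\fa$. Clearly
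\begin{equation}\label{frob}
Z(\fa^{[p]})=Z(\fa)^p .
\end{equation}

Each reduced letter is uniquely of the form $\alpha^{p^i}$, with $\alpha$ a reduced letter outside the image of this map. Order those $\alpha$ in any way, and order the pairs $(\alpha,i)$ lexicographically. Then $\alpha\mapsto\alpha^p$ is increasing.

A nonempty word is {\it Lyndon} if it is lexicographically smaller than all its proper nonempty suffixes. A {\it $p$-Lyndon word} is the concatenation of $p^i$ copies of a Lyndon word, for some $i\geq0$. Let $\mathcal{G}$ be the set of reduced $p$-Lyndon words which are not of the form $\fa^{[p]}$ with $\fa$ reduced.

\begin{thm}\label{struct}
For every sign algebra $\cC$ over $K$, the numbers \eqref{basis} form a $K$-basis of $\cZ_{\leq w}(\cC)$. Moreover:
\begin{itemize}
\item[(i)] $\cZ(\cC)=\bigoplus_{w\geq0}\cZ_w(\cC)$ if and only if $\cC$ contains no nonzero null sequence;
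\item[(ii)] the multiplication map $\kb\otimes_K\cZ(\cC)\to\CC$ is injective;
\item[(iii)] $\zeta_A(q-1)$ and the $Z(\fa)$ with $\fa\in\mathcal{G}$ generate the $K$-algebra $\cZ(\cC)$, and they are algebraically independent over $\kb$.
\end{itemize}
\end{thm}
\begin{proof}
The basis was obtained in the proof of Theorem \ref{shift}. It is linearly independent over $\kb$, which gives (ii).

If $\cC$ has no nonzero null sequence, then null words have value $0$. By Proposition \ref{reduce}, $\cZ_w(\cC)$ is then spanned by the basis elements with $(q-1)i+\wt(\fa)=w$, so the sum is direct. If $\cC$ has a nonzero null sequence, then one of its shifts $\epsilon$ has support $\{0\}$. In that case $\zeta_A(1;\epsilon)=\epsilon(0)$ is a nonzero element of $\cZ_0(\cC)\cap\cZ_1(\cC)$. This proves (i).

For (iii) we argue as Guo and Xie \cite{GX} do for quasi-shuffle algebras. Put $\Lambda=K[\tp^{q-1}]=K[\zeta_A(q-1)]$. Let $R_r$ be the $\Lambda$-span of the values of all words of depth at most $r$. By Proposition \ref{reduce}, (N2) and Theorem \ref{indep}, the values of the reduced words of depth at most $r$ form a $\Lambda$-basis of $R_r$. By \eqref{stuffle}, $\bigoplus_rR_r/R_{r-1}$ is therefore the shuffle algebra over $\Lambda$ on the reduced letters.

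Radford's theorem \cite{Ra} (see also \cite{GX}) says that a shuffle algebra in characteristic $p$ has as a basis the shuffle monomials in the $p$-Lyndon words with all exponents less than $p$. So the corresponding monomials in the values of the reduced $p$-Lyndon words form a $\Lambda$-basis of $\cZ(\cC)$.

Every reduced $p$-Lyndon word arises in exactly one way from an element of $\mathcal{G}$ by iterating $\fa\mapsto\fa^{[p]}$. By \eqref{frob} and the uniqueness of expansions in base $p$, the basis just found consists of all monomials in the $Z(\fa)$ with $\fa\in\mathcal{G}$. Together with (ii), this proves (iii).
\end{proof}

\begin{eg}
Let $p\nmid N$, and let $K$ be generated over $k$ by the $N$-th roots of unity. Let $\cC$ be spanned by the sequences $\xi^d$ with $\xi^N=1$. For $N=q-1$, parts (i) and (ii) are the main theorem of \cite{H1}. There are $N\lceil s/q\rceil$ reduced letters of weight $s$, or one fewer if $(q-1)\mid s$. Counting the basis gives
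\[
\sum_{w\geq0}\dim_K\cZ_w(\cC)\,Y^w=\frac{1-Y^q}{1-N(Y+\cdots+Y^{q-1})-Y^q},
\]
in agreement with \cite{CCM,I1,I2}. For $N=1$, part (iii) recovers the polynomiality proved in \cite{La}.
\end{eg}

\begin{eg}
Let $\epsilon:\mathbb{Z}_{\geq0}\to\Fq$ be recurrent, that is, every block which occurs in it occurs infinitely often. This holds for the Thue--Morse sequence, for Sturmian sequences, and for almost all sequences. Let $\cC$ be the $k$-algebra generated by the $T^n\epsilon$. The value at $d$ of an element of $\cC$ depends only on a block of $\epsilon$ of fixed length starting at $d$. So $\cC$ has no nonzero null sequence, and Harada's theorem holds for $\cZ(\cC)$ with no change in its statement.
\end{eg}

Finally, aperiodic signs give values which are independent of the periodic ones.

\begin{cor}
Let $\Phi$ be a set of $\Fb$-valued sequences which is linearly independent over $\Fb$ modulo eventually periodic sequences.
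\begin{itemize}
\item[(i)] The numbers $\zeta_A(\fs;\be)$, with $r\geq1$, $\fs\in\mathbb{N}^r$ and $\be\in\Phi^r$, are linearly independent over $\kb$.
\item[(ii)] The numbers $\zeta_A(s;\epsilon)$, with $p\nmid s$ and $\epsilon\in\Phi$, are algebraically independent over the field generated by $\kb$ and all colored multizeta values.
\end{itemize}
\end{cor}
\begin{proof}
Let $\cC$ be the $\kb$-span of the $\Fb$-valued sequences, and let $\cC'$ be the subalgebra of eventually periodic sequences. A linear recurrent sequence over $\Fb$ is eventually periodic. So the $\Fb$-valued sequences modulo the eventually periodic ones form a torsion-free, hence flat, $\Fb[T]$-module. By base change, $\cC/\cC'$ is torsion-free over $\kb[T]$.

Using \eqref{nabla} with $j<s/(q-1)$, we find $P_{s,j}\in k[T]$ such that
\[
\epsilon Q_s=\sum_{j<s/q}\bigl(P_{s,j}(T)\epsilon\bigr)X^j+\nabla f_\epsilon,\qquad c_{f_\epsilon}=0,
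\]
for all $\epsilon\in\cC$. Since $\zeta_A(s)\neq0$, \eqref{parts} shows that some $P_{s,j}$ is nonzero. So, as $\epsilon$ runs over $\Phi$, the sums on the right are linearly independent modulo $\cC'[X]$.

The $p$-th power map is bijective on $\cC$ and on $\cC'$. We may therefore choose the complete system for $\cC$ so that it contains one for $\cC'$. Modulo $\nabla\cF_s$ and null letters, the $\epsilon Q_s$ with $\epsilon\in\Phi$ are then linearly independent combinations of reduced letters. They remain independent when the reduced letters of $\cC'$ are deleted.

By \eqref{parts} and (N2), the class of $\zeta_A(\fs;\be)$ in $R_r/R_{r-1}$ is the tensor product of these combinations. This gives (i). If $p\nmid s$, every reduced letter of weight $s$ belongs to $\mathcal{G}$. So, modulo $\cZ(\cC')$, the numbers in (ii) are independent linear forms in free generators of $\cZ(\cC)$ over $\cZ(\cC')$. This gives (ii).
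\end{proof}

\section*{Appendix. Explicit relations in lower depth and optimality}
We give three relations of depth at most two.
\begin{itemize}
\item[(I)] {\it Shifted signs occur in homogeneous relations.} The proof of Proposition \ref{words} shows that $(\theta-\theta^q)S_{<d}(q-1)=(\theta^q-x_d)u_d^{q-1}$. For $d\geq1$ we have $(\theta^q-x_d)u_d^q=u_{d-1}^q$. Hence, for every bounded $\epsilon$,
\[
(\theta-\theta^q)\,\zeta_A(1,q-1;\epsilon,1)=\zeta_A(q;T\epsilon).
\]
For $\epsilon=1$ this is Thakur's fundamental relation, the starting point of \cite{To}.

\item[(II)] {\it The shift in Theorem \ref{shift} cannot be omitted, even for signs in $\Fq^\times$.} Let $q>2$ and $c\in\Fq^\times\setminus\{1\}$. Put $\epsilon(0)=c$, and $\epsilon(d)=1$ for $d>0$. Then
\[
\zeta_A(s;\epsilon)-\zeta_A(s)=c-1 .
\]

\item[(III)] {\it Bounded height cannot be replaced by any weaker growth condition.} Let $B(d)\geq0$ be any function tending to infinity. Choose $n_1<n_2<\cdots$ inductively so that $\sum_{j<i}S_{n_j}(1)$ has height at most $B(n_i)$. Let $\epsilon$ be the indicator function of $\{n_1,n_2,\ldots\}$. Put $\psi(n_i)=\sum_{j<i}S_{n_j}(1)$, and $\psi(d)=0$ for all other $d$. Then $\psi(d)\in k$ and $h(\psi(d))\leq B(d)$ for all $d$, and
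\[
\zeta_A(1,1;\epsilon,\epsilon)=\sum_{d\geq0}\psi(d)S_d(1).
\]
The left side has weight $2$, and none of its shifts vanishes, by Proposition \ref{nonvan}. The right side is the series of weight $1$ attached to $\psi$. So Theorem \ref{shift} is false for the class of sequences of height at most $B(d)$.
\end{itemize}

\end{document}
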